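# Functions of Toeplitz operators modulo Schatten ideals: the exact smoothness conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $T_{f\circ\phi}-f(T_\phi)$ is trace class for all bounded real $\phi\in H^{1/2}(\mathbb T)$ if and only if $f$ has a locally Lipschitz derivative. We solve the corresponding problem for every Schatten class $S_p$ and every symbol class $B^{1/q}_{q,q}$ with $q>1$, and we give a version for complex symbols. For general 2-summable Fredholm modules the answer is different: the optimal modulus of continuity of $f''$ is $1/\log\log(1/\delta)$.

## 1. Introduction

Hilbert spaces are separable, operators are bounded, and $\|\cdot\|_p$ is the quasi-norm of the Schatten class $S_p$. For a self-adjoint operator $A$, an orthogonal projection $P$ and a continuous function $f:\mathbb R\to\mathbb C$, put
$$D_f(A,P)=Pf(A)P-f(PAP)\quad\text{on }\operatorname{ran}P.$$
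When $P$ is the Hardy projection on $L^2(\mathbb T)$ and $A$ is multiplication by $\phi$, this operator is
$$D_f(\phi)=T_{f\circ\phi}-f(T_\phi).$$
For $f\in C^1$ and self-adjoint $B,K$ with $K\in S_2$, we also consider the Taylor remainder
$$R_f(B,K)=f(B+K)-f(B)-\tfrac{d}{d\tau}f(B+\tau K)\big|_{\tau=0}.$$

Let $m$ be normalized arc length. For $1<q<\infty$, the Besov space $B_q=B^{1/q}_{q,q}(\mathbb T)$ is defined by the seminorm
$$|u|_q=\Big(\iint\frac{|u(\zeta)-u(w)|^q}{|\zeta-w|^2}\,dm(\zeta)\,dm(w)\Big)^{1/q}.$$
Thus $B_2=H^{1/2}$. Peller's theorem on Hankel operators [P2, Ch. 6] says that, for $u\in L^2$,
$$\|[P,u]\|_q\asymp|u|_q.\tag{1}$$

### Previous results

Migler [M, Theorems 4.11 and 5.14] proved that $[A,P]\in S_{2p}$ implies $D_f(A,P)\in S_p$ for $f\in C^\infty$. He also treated non-self-adjoint $A$ and holomorphic $f$, and applied these results to joint torsion. The strongest results known to me are the following.

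* Widom [W] proved that $D_f(\phi)\in S_1$, and computed its trace, for bounded $\phi\in B_2$ and $f$ holomorphic near the closed convex hull of the range of $\phi$.
* For real $\phi\in B_2$, Peller [P1] weakened the hypothesis to $f\in B^2_{\infty,1}(\mathbb R)$, a proper subclass of $C^2$. See also the account in [So].
* For general operators, Peller [P3] proved that $R_f(B,K)\in S_1$ for $f\in B^2_{\infty,1}$. Coine, Le Merdy, Potapov, Sukochev and Tomskova [CLPST] showed that a bounded continuous $f''$ does not suffice, using an unbounded $B$.
* For $p>1$, Migler's conclusion holds whenever $f''$ is bounded, by Potapov, Skripka and Sukochev [PSS]. Estimates for Hölder–Zygmund functions are due to Aleksandrov and Peller [AP].

### New results

For continuous $f$ and $0<s\le2$, put
$$[f]_s=\sup_{x\in\mathbb R,\ h>0}h^{-s}|f(x+h)-2f(x)+f(x-h)|.$$
Write $f\in\Lambda^s_{\rm loc}$ if the supremum is finite whenever $x,h$ are restricted to bounded sets. Let $\operatorname{Lip}_\alpha$ denote the Hölder seminorm of order $\alpha$. It is classical that $[f]_s\asymp\operatorname{Lip}_{s-1}(f')$ for $1<s\le2$. In particular, $\Lambda^2_{\rm loc}=C^{1,1}_{\rm loc}$.

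**Theorem A.** *Let $1<q<\infty$, $q/2\le p<\infty$ and $s=q/p$. A continuous function $f$ satisfies $D_f(\phi)\in S_p$ for all bounded real $\phi\in B_q$ if and only if $f\in\Lambda^s_{\rm loc}$. Moreover,*
$$\|T_{f\circ\phi}-f(T_\phi)\|_p\le C_{p,q}\,[f]_s\,|\phi|_q^s.\tag{2}$$
*The same estimate holds for $n\times n$ Toeplitz matrices, uniformly in $n$.*

For $p<q/2$, the proof shows that only affine functions have this property.

In Migler's case $q=2p$, the exact condition is therefore $f\in C^{1,1}_{\rm loc}$ for every $p>1/2$. This range is optimal: we construct $f\in C^2$ with $D_f(\operatorname{Re}z)\notin S_{1/2}$. We do not determine the exact class for $q\le1$.

The main new points are sufficiency for $p\le1$, which includes the trace class, and the matching necessity. Sufficiency for $p>1$ follows from known methods and is included for completeness.

**Corollary.** *Let $1<s\le2$, let $f\in\Lambda^s_{\rm loc}$, and let $\phi\in B_s$ be bounded and real. Then Widom's formula holds:*
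$$\operatorname{tr}D_f(\phi)=\frac12\iint\frac{U_f(\phi(\zeta),\phi(w))}{|\zeta-w|^2}\,dm(\zeta)\,dm(w),\tag{3}$$
*where*
$$U_f(a,b)=\int_0^1\frac{(1-\theta)f(a)+\theta f(b)-f((1-\theta)a+\theta b)}{\theta(1-\theta)}\,d\theta.$$

Sobolev [So] observed that the right side of (3) converges at this regularity.

For complex symbols we remove Widom's assumption of analyticity across the boundary.

**Theorem B.** *Let $\Omega\subset\mathbb C$ be bounded, open and convex. Let $f$ be holomorphic in $\Omega$ with $f''$ bounded, and let $\phi\in B_2$ take values in $\overline\Omega$. Then*
$$\|T_{f\circ\phi}-f(T_\phi)\|_1\le C_\Omega\sup_\Omega|f''|\;|\phi|_2^2.$$

The operator $f(T_\phi)$ is defined in Section 7.

Finally we treat general 2-summable modules. Write $f^{[1]},f^{[2]}$ for divided differences. For a compact interval $L$, let $\mathfrak m_L(f)$ be the supremum of the Schur multiplier norms, on $S_1$, of the finite matrices $[f^{[2]}(x_i,t,y_j)]_{i,j}$, where the points $t,x_i,y_j\in L$ are distinct.

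**Theorem C.** *For continuous $f$, the following are equivalent.*

(a) *$D_f(A,P)\in S_1$ for all self-adjoint $A$ and projections $P$ with $[A,P]\in S_2$.*

(b) *$f\in C^1$, and $R_f(B,K)\in S_1$ for all self-adjoint $B,K$ with $K\in S_2$.*

(c) *$\mathfrak m_L(f)<\infty$ for every compact interval $L$.*

*Let $\mu$ be a modulus of continuity (continuous, nondecreasing, subadditive, with $\mu(0)=0$). These conditions hold for every $f\in C^2$ with $|f''(x)-f''(y)|\le\mu(|x-y|)$ if and only if*
$$\mu(\delta)=O\Big(\frac1{\log\log(1/\delta)}\Big)\qquad(\delta\to0).\tag{4}$$

The link between (b) and (c) comes from the bilinear Schur multiplier theorem of [CLPST]. The threshold (4) is the new point. By comparison, Peller's theorem gives (b) under the Dini condition $\int_0^1\mu(\delta)\,d\delta/\delta<\infty$.

The function $x_+^2$ belongs to $\Lambda^2_{\rm loc}$ but fails (a). Theorem A thus depends on the special structure of the Hardy projection.

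### Conventions

Put $Q=I-P$, $V=PAQ+QAP$ and $B=A-V$. Conjugation by $2P-I$ fixes $B$ and changes the sign of $V$. Hence the derivative of $f$ at $B$ in the direction $V$ is off-diagonal, and
$$D_f(A,P)=P(f(A)-f(B))P=PR_f(B,V)P,\tag{5}$$
the last expression whenever it is defined.

For $p\le1$ we use $\|\sum X_j\|_p^p\le\sum\|X_j\|_p^p$. All Schatten quasi-norms are lower semicontinuous under strong convergence. The continuous functional calculus preserves strong convergence of bounded sequences of self-adjoint operators.

If $f\in\Lambda^s_{\rm loc}$ and $\chi\in C_c^\infty$, then $[\chi f]_s<\infty$. So sufficiency in Theorem A follows from (2).

## 2. A weighted Lipschitz estimate

**Lemma 1.** *Let $0<p\le1$, $1/p<s\le2$ and $\alpha=s-1$. Suppose $g(0)=g'(0)=0$ and $\operatorname{Lip}_\alpha(g')\le1$. Then, for self-adjoint $X,Y$,*
$$\|g(X)-g(Y)\|_p\le C_{p,s}\|(X+i)(X-Y)(Y+i)\|_p.$$

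*Proof. Step 1.* We begin with a variant of an estimate of Peller [P4]. If $U_1,U_2$ are unitary, $Z$ is bounded and $\kappa\in C^{1,\alpha}(\mathbb T)$, then
$$\|\kappa(U_1)Z-Z\kappa(U_2)\|_p\le C\|\kappa\|_{C^{1,\alpha}}\|U_1Z-ZU_2\|_p.\tag{6}$$

Indeed, if $\kappa$ is a trigonometric polynomial of degree at most $n$, telescoping gives
$$\kappa(U_1)Z-Z\kappa(U_2)=\sum_{a=-n}^{n-1}U_1^a(U_1Z-ZU_2)\kappa_a(U_2).$$
Here $z^{a+1}\kappa_a$ equals $\sum_{l>a}\hat\kappa(l)z^l$ for $a\ge0$, and $-\sum_{l\le a}\hat\kappa(l)z^l$ for $a<0$. The bound for Lebesgue constants gives $\|\kappa_a\|_\infty\le C\log(n+2)\|\kappa\|_\infty$. So the $p$-th power of the left side of (6) is at most
$$Cn\log^p(n+2)\,\|\kappa\|_\infty^p\,\|U_1Z-ZU_2\|_p^p.$$

By Jackson's theorem, a general $\kappa$ is a sum over $l\ge0$ of polynomials of degree at most $2^l$ and supremum norm at most $C2^{-ls}\|\kappa\|_{C^{1,\alpha}}$. Since $\sum_l(l+1)^p2^{l(1-sp)}<\infty$, (6) follows.

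*Step 2.* Put $k(x)=g(x)(x+i)^{-4}$. Define $\kappa(e^{i\theta})=k(x)$ for $e^{i\theta}=(x-i)/(x+i)$, and $\kappa(1)=0$. We claim that $\|\kappa\|_{C^{1,\alpha}}\le C$.

The derivative in $\theta$ is
$$b(x)=\frac{x-i}{2(x+i)^3}\,g'(x)-\frac{2(x-i)}{(x+i)^4}\,g(x).$$
Write $\langle x\rangle=|x+i|$. Since $|g'(x)|\le|x|^\alpha$ and $|g(x)|\le|x|^{1+\alpha}$, we have $|b(x)|\le C\langle x\rangle^{\alpha-2}\le C\langle x\rangle^{-\alpha}$. In particular, $\kappa\in C^1$.

Let $|x|\le|y|$. The corresponding points of $\mathbb T$ are at distance $d=2|x-y|/(\langle x\rangle\langle y\rangle)$. If $|x-y|\ge\langle y\rangle/2$, then $d\ge\langle x\rangle^{-1}$, so $|b(x)-b(y)|\le Cd^\alpha$. Otherwise $\langle\xi\rangle\asymp\langle y\rangle$ for $\xi$ between $x$ and $y$, and the formula for $b$ gives
$$|b(x)-b(y)|\le C\langle y\rangle^{-2}|x-y|^\alpha\le C\langle y\rangle^{2\alpha-2}d^\alpha\le Cd^\alpha.$$
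This proves the claim.

*Step 3.* Put $\rho(x)=(x+i)^2$ and $W=X-Y$. Since $g=\rho k\rho$,
$$\begin{aligned}g(X)-g(Y)={}&(\rho k)(X)\,[\rho(X)-\rho(Y)]+[\rho(X)-\rho(Y)]\,(\rho k)(Y)\\&+\rho(X)\,[k(X)-k(Y)]\,\rho(Y).\end{aligned}$$
We have $|\rho k|\le1$ and $\rho(X)-\rho(Y)=(X+i)W+W(Y+i)$. As $(X+i)^{-1}$ and $(Y+i)^{-1}$ are contractions, the first two terms satisfy the required bound.

For the third term, apply (6) to the Cayley transforms $U_1,U_2$ of $X,Y$, with $Z=\rho(X)\rho(Y)$. In this case $U_1Z-ZU_2=2i(X+i)W(Y+i)$. ∎

## 3. A spectrally localized decomposition

In this section $P$ is the Hardy projection and $A$ is multiplication by $\phi$. We split $V$ into pieces so that a piece of size $\omega$ is concentrated where $A$ is within $O(\omega)$ of a constant. The Whitney decomposition and the majorizing sequence below are adapted from Rochberg and Semmes [RS].

**Lemma 2.** *Let $1<q\le2$ and $0<p\le1$. Let $\phi\in B_q$ be bounded and nonconstant, possibly complex-valued. There are operators $V_j$, numbers $\omega_1\ge\omega_2\ge\dots>0$, and averages $t_j$ of $\phi$ over arcs, such that $V=\sum_jV_j$ in norm and*

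(i) $\sum_j\omega_j^q\le C|\phi|_q^q$;

(ii) $\|\sum_{l\ge j}V_l\|\le C\omega_j$;

(iii) $\|(A-t_j)^aV_j(A-t_j)^b\|_p\le C\omega_j^{1+a+b}$ *for* $a,b\in\{0,1\}$.

*The constant depends only on $p,q$. If $\phi$ is real, the $V_j$ are self-adjoint.*

*Proof.* Put $\psi=\sum_n\operatorname{sgn}(n)\hat\phi(n)z^n$. Comparing matrix entries gives
$$V=[P,\psi]=(2P-I)[P,\phi].$$
By (1), $|\psi|_q\le C|\phi|_q$. Also $V\in S_q\subset S_2$, and its kernel is
$$\frac{\psi(w)-\psi(\zeta)}{1-\zeta\bar w}.\tag{7}$$

Consider the dyadic arcs $I$ with $|I|:=m(I)\le1/4$. Write $I\sim I'$ if $|I|=|I'|$, their closures are disjoint, and the closures of their parents meet. The rectangles $I\times I'$ with $I\sim I'$ partition $\{\zeta\ne w\}$. Each $I$ has at most three partners. They lie in the concentric arc $I^*$ of length $\min(7|I|,1)$.

Define
$$V_I=\frac12\sum_{I'\sim I}(\chi_IV\chi_{I'}+\chi_{I'}V\chi_I).$$
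Then $V=\sum_IV_I$ unconditionally in $S_2$, and $V_I$ is self-adjoint if $V$ is.

Let $t_I,c_I$ be the means of $\phi,\psi$ over $I^*$. Write $\|u\|_{r,I}=(|I^*|^{-1}\int_{I^*}|u|^r\,dm)^{1/r}$, and set
$$a_I=\|\phi-t_I\|_{4,I}+\|\psi-c_I\|_{4,I},\qquad\omega_I=\sum_{J\subset I}\frac{|J|}{|I|}\,a_J\ \ge a_I.$$

*Proof of (i).* The fractional Sobolev embedding $W^{1/q-1/4,\,q}(0,1)\subset L^4(0,1)$ gives, after subtracting the mean and rescaling,
$$\|\phi-t_I\|_{4,I}^q\le C|I|^{-q/4}\iint_{I^*\times I^*}\frac{|\phi(\zeta)-\phi(w)|^q}{|\zeta-w|^{2-q/4}}\,dm\,dm.$$
The same holds for $\psi$. Since $\sum_{I:\ \zeta,w\in I^*}|I|^{-q/4}\le C|\zeta-w|^{-q/4}$, we obtain $\sum_Ia_I^q\le C|\phi|_q^q$.

The contribution to $\omega_I$ from the arcs with $|J|=2^{-k}|I|$ is the average of the corresponding $a_J$. By Jensen's inequality, its $\ell^q$ norm as a function of $I$ is at most $2^{-k/q}\|a\|_{\ell^q}$. Summing over $k$ proves (i).

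We discard the arcs with $\omega_I=0$, for which $V_I=0$, and enumerate the others in decreasing order of $\omega_I$.

*Proof of (ii).* Let $\mathcal E$ be any family of arcs with $\omega_I\le\delta$. For $u,v\in L^2$, put
$$G=(M|u|^{4/3})^{3/4}(M|v|^{4/3})^{3/4},$$
where $M$ is the Hardy–Littlewood maximal operator. Since $M$ is bounded on $L^{3/2}$, we have $\int G\,dm\le C\|u\|_{L^2}\|v\|_{L^2}$. By (7) and Hölder's inequality,
$$|\langle V_Iu,v\rangle|\le Ca_I|I|\,\|u\|_{4/3,I}\|v\|_{4/3,I}\le Ca_I|I|\inf_IG.$$

Fix $\lambda>0$. The maximal arcs among those $I\in\mathcal E$ with $\inf_IG>\lambda$ are disjoint subsets of $\{G>\lambda\}$. Each such maximal arc $I_0$ satisfies $\sum_{J\subset I_0}a_J|J|=\omega_{I_0}|I_0|\le\delta|I_0|$. Therefore
$$\sum_{I\in\mathcal E,\ \inf_IG>\lambda}a_I|I|\le\delta\,m\{G>\lambda\}.$$
Integrating in $\lambda$ gives $\|\sum_{I\in\mathcal E}V_I\|\le C\delta$, and hence (ii).

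*Proof of (iii).* Let $I\sim I'$, and let $\zeta_I$ be the midpoint of $I$. For $\zeta\in I$ and $w\in I'$,
$$\frac1{1-\zeta\bar w}=\sum_{l\ge0}\frac{w(\zeta-\zeta_I)^l}{(w-\zeta_I)^{l+1}}.$$
Here $|\zeta-\zeta_I|\le2\sin(\pi|I|/2)$ and $|w-\zeta_I|\ge2\sin(3\pi|I|/2)$. The ratio of these bounds is at most $1/2$. Summing rank-one operators, we see that a kernel $u(\zeta)v(w)/(1-\zeta\bar w)$ on $I\times I'$ has $S_p$ quasi-norm at most
$$C|I|^{-1}\|u\|_{L^2(I)}\|v\|_{L^2(I')}\le C\|u\|_{2,I}\|v\|_{2,I}.$$
The same final bound holds on $I'\times I$.

Write the numerator in (7) as $(\psi(w)-c_I)-(\psi(\zeta)-c_I)$. Then (iii) follows from the inequalities
$$\|(\phi-t_I)^a\|_{2,I}\le\omega_I^a,\qquad\|(\phi-t_I)^a(\psi-c_I)\|_{2,I}\le\omega_I^{a+1}\qquad(a=0,1).\qquad∎$$

## 4. Sufficiency for $p\le1$, and the trace formula

Here $1<q\le2$ and $1/p<s\le2$. Put $\alpha=s-1$. We may assume that $\phi$ is nonconstant.

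We pass from $A$ to $B$ by removing the pieces of Lemma 2 in increasing order of size. Put
$$A_j=A-\sum_{l\ge j}V_l,\qquad E_j(f)=f(A_{j+1})-f(A_j)-f'(A)V_j.$$
Then $A_1=B$ and $A_j\to A$ in norm, so
$$f(A)-f(B)=f'(A)V+\sum_jE_j(f).\tag{8}$$
We claim that
$$\|E_j(f)\|_p\le C\operatorname{Lip}_\alpha(f')\,\omega_j^s.\tag{9}$$

Assume $\operatorname{Lip}_\alpha(f')\le1$, and write $t=t_j$, $\omega=\omega_j$. By (ii), both $A_j$ and $A_{j+1}$ are within $C\omega$ of $A$ in norm. Expanding the product and using (iii), we get
$$\|(A_{j+1}-t+i\omega)V_j(A_j-t+i\omega)\|_p\le C\omega^3.$$
Apply Lemma 1 with
$$X=\frac{A_{j+1}-t}\omega,\qquad Y=\frac{A_j-t}\omega,\qquad g(x)=\frac{f(t+\omega x)-f(t)-f'(t)\omega x}{\omega^s}.$$
This gives $\|f(A_{j+1})-f(A_j)-f'(t)V_j\|_p\le C\omega^s$.

Also $|f'(x)-f'(t)|\le\omega^{\alpha-1}|x-t+i\omega|$, so (iii) gives $\|(f'(A)-f'(t))V_j\|_p\le C\omega^s$. This proves (9).

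Since $sp=q$, (9) and (i) yield
$$\Big\|\sum_jE_j(f)\Big\|_p\le C\operatorname{Lip}_\alpha(f')\,|\phi|_q^s.$$
Moreover, $Pf'(A)VP=Pf'(A)Q\cdot QAP$ and $\alpha/q+1/q=1/p$. By Hölder's inequality and (1),
$$\|Pf'(A)VP\|_p\le C\,|f'\circ\phi|_{q/\alpha}\,|\phi|_q\le C\operatorname{Lip}_\alpha(f')\,|\phi|_q^s.\tag{10}$$
Together with (5) and (8), these bounds prove (2).

**Toeplitz matrices.** The projection onto the span of $1,\dots,z^{n-1}$ is $\Pi=P-z^nP\bar z^n$. Put
$$\tilde V=V+z^nV\bar z^n,\qquad\tilde V_j=V_j+z^nV_j\bar z^n.$$
Multiplication by $z^n$ is unitary and commutes with $A$, so (ii) and (iii) hold for the $\tilde V_j$ uniformly in $n$.

Directly, $\tilde V\Pi=(I-\Pi)A\Pi$. Hence $\Pi$ reduces $A-\tilde V$, and the restriction is $\Pi A\Pi$. Finally, $\|[\Pi,u]\|_r\le2\|[P,u]\|_r$ for $r>1$. The preceding proof therefore applies with $\Pi,\tilde V$ in place of $P,V$.

**Proof of the Corollary.** Take $p=1$ and $q=s$, and assume that $f$ has compact support. Its Gaussian mollifications $f_\varepsilon$ are entire, and $B_s\subset B_2$. So (3) holds for $f_\varepsilon$ by [W, Theorem 1(a)], transferred to the circle by the Cayley transform.

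Put $e_\varepsilon=f-f_\varepsilon$. Then $\operatorname{Lip}_\alpha(e_\varepsilon')$ is bounded and $\|e_\varepsilon'\|_\infty\to0$. Hence $\operatorname{Lip}_{\alpha/2}(e_\varepsilon')\to0$.

Estimate (9), with $1+\alpha/2$ in place of $s$, shows that $\|E_j(e_\varepsilon)\|_1\to0$ for each $j$. With $s$ itself, it supplies the summable majorant $C\omega_j^s$. Also $|e_\varepsilon'\circ\phi|_{q/\alpha}\to0$ by dominated convergence. Thus (8) and (10) give $\|D_{e_\varepsilon}(\phi)\|_1\to0$.

The right sides of (3) converge by dominated convergence too, because $|U_e(a,b)|\le\operatorname{Lip}_\beta(e')|a-b|^{1+\beta}$ for $\beta=\alpha$ and $\beta=\alpha/2$. ∎

## 5. Sufficiency for $p>1$

In this range we prove, for every self-adjoint $A$ and every projection $P$, that
$$\|D_f(A,P)\|_p\le C[f]_s\|QAP\|_q^s.\tag{11}$$
By (1), this covers both Toeplitz operators and Toeplitz matrices.

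Compress by finite-rank projections that commute with $P$ and increase to $I$. By lower semicontinuity, it suffices to prove (11) for matrices.

We use the following results of [PS] and [PSS], respectively. For $1<r<\infty$, smooth $g$ and Hermitian matrices $X,K$,
$$\|g(X+K)-g(X)\|_r\le C_r\|g'\|_\infty\|K\|_r,\qquad\|R_g(X,K)\|_r\le C_r\|g''\|_\infty\|K\|_{2r}^2.\tag{12}$$

Assume $[f]_s\le1$. Let $f^\eta$ be the convolution of $f$ with an even, smooth, compactly supported mollifier at scale $\eta$. Evenness gives
$$\|f-f^\eta\|_\infty\le C\eta^s,\qquad\|(f^\eta)''\|_\infty\le C\eta^{s-2}.$$
For $s=2$, apply (5) and (12) to $f^\eta$ and let $\eta\to0$.

For $s<2$ we use a dyadic argument in the manner of [AP]. Put $f_k=f^{2^k}-f^{2^{k+1}}$ for $k\in\mathbb Z$. Then $\|f_k^{(l)}\|_\infty\le C2^{k(s-l)}$ for $l=0,1,2$. Also $D_f=\sum_kD_{f_k}$, since $D_{f^\eta}\to0$ as $\eta\to\infty$ by (12).

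Choose $r$ with $\max(1,q/2)<r<\min(p,q)$. Let $\sigma_n$ be the singular values of $QAP$, and put
$$N_k=\sum_n\min\{(2^{-k}\sigma_n)^r,(2^{-k}\sigma_n)^{2r}\}.$$
Since $r<q<2r$, we have $\sum_k2^{kq}N_k\le C\sum_n\sigma_n^q$.

Splitting the singular values into those above $2^k$ and the rest gives $V=V'+V''$, with both terms Hermitian and off-diagonal. Then
$$D_{f_k}=P[f_k(A)-f_k(B+V'')]P+PR_{f_k}(B,V'')P.$$
By (12), $\|D_{f_k}\|_r^r\le C2^{ksr}N_k$.

We also have $\|\sum_{k\le l}D_{f_k}\|\le C_02^{ls}$. Fix $\varepsilon>0$ with $sr+\varepsilon<q$. The number $\nu_l$ of singular values of $D_f$ exceeding $(C_0+1)2^{ls}$ satisfies
$$\nu_l\le2^{-lsr}\Big\|\sum_{k>l}D_{f_k}\Big\|_r^r\le C\sum_{k>l}2^{(k-l)(sr+\varepsilon)}N_k.$$
Hence $\|D_f\|_p^p\le C\sum_l2^{lq}\nu_l\le C\sum_k2^{kq}N_k$, which proves (11). ∎

## 6. Necessity in Theorem A

### A model symbol

The unitary map $z^j\mapsto\sqrt{2/\pi}\,\sin((j+1)\theta)$ from $H^2$ to $L^2(0,\pi)$ turns $T_{\operatorname{Re}z}$ into multiplication by $\cos\theta$. Put $F(\theta)=f(t+h\cos\theta)$. The entries of $f(T_{t+h\operatorname{Re}z})$ are then $\hat F(j-k)-\hat F(j+k+2)$. Therefore
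$$D_f(t+h\operatorname{Re}z)=[\hat F(j+k+2)]_{j,k\ge0}.\tag{13}$$

### A uniform bound

Let $\mathcal X$ be the Banach space of continuous real $\phi\in B_q$, with norm $\|\phi\|_\infty+\|Q\phi P\|_q$. Suppose that $\Phi(\phi)=\|D_f(\phi)\|_p$ is finite on $\mathcal X$.

The function $\Phi$ is lower semicontinuous under bounded almost everywhere convergence. Both $\Phi$ and the norm are invariant under composition with a disc automorphism $\gamma$, because the unitary $u\mapsto(u\circ\gamma)\sqrt{\gamma'}$ commutes with $P$.

Fix $R>1$. Apply Baire's theorem to the open set $\{\phi:\min\phi<-R,\ \max\phi>R\}$. We obtain $\phi_0$ in this set, $0<\varepsilon<1$ and $M<\infty$ such that
$$\Phi(\phi_0+u)\le M\quad\text{whenever }\|u\|_{\mathcal X}\le\varepsilon.$$
By invariance, the same holds with $\phi_0\circ\gamma$ in place of $\phi_0$.

Given $|t|\le R$, choose $\zeta_0$ with $\phi_0(\zeta_0)=t$. Choose automorphisms that converge to $\zeta_0$ almost everywhere on $\mathbb T$. Lower semicontinuity gives
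$$\Phi(t+u)\le M\qquad(|t|\le R,\ \|u\|_{\mathcal X}\le\varepsilon).$$

For $0<h\le\varepsilon/2$, take $N=\lfloor(\varepsilon/2h)^q\rfloor$ and $u=h\operatorname{Re}z^N$. Then $\|u\|_{\mathcal X}=h+hN^{1/q}/2\le\varepsilon$. Splitting $H^2$ according to exponents modulo $N$ shows that $D_f(t+u)$ is a direct sum of $N$ copies of (13). Hence
$$\|D_f(t+h\operatorname{Re}z)\|\le MN^{-1/p}\le Ch^s.$$

### Regularity of $f$

The first column of (13) now gives $\sum_{j\ge2}|\hat F(j)|^2\le Ch^{2s}$. Since $F$ is even, Parseval's identity and the substitution $x=t+h\cos\theta$ give an affine function $\ell_{t,h}$ with
$$\frac1{2h}\int_{t-h}^{t+h}|f-\ell_{t,h}|^2\,dx\le Ch^{2s}.$$

Let $|t|\le R-1$ and $h\le\varepsilon/4$. If $|x-t|\le h$, averaging over $[x-h,x+h]$ gives
$$|\ell_{x,h}(x)-\ell_{t,2h}(x)|\le Ch^s.$$
The same comparison on concentric intervals, summed over the scales $2^{-k}h$, gives $|f(x)-\ell_{x,h}(x)|\le Ch^s$.

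Thus $|f-\ell_{t,2h}|\le Ch^s$ at $t$ and at $t\pm h$. It follows that
$$|f(t+h)-2f(t)+f(t-h)|\le Ch^s.$$
This completes the proof of Theorem A. The argument did not use $s\le2$, and for $s>2$ its conclusion forces $f$ to be affine. ∎

### Failure for $p\le1/2$

The set $\mathcal A=\{u\in L^\infty:[P,u]\in S_{1/2}\}$ is a rotation-invariant algebra containing $C^\infty$. By the Peller–Semmes theorem [P2, Ch. 6], an absolutely convergent series $\sum c_k\cos(2^k\theta)$ belongs to $\mathcal A$ only if $\sum2^k|c_k|^{1/2}<\infty$. Taking $c_k=k^{-2}4^{-k}$ gives a $C^2$ function outside $\mathcal A$.

A smooth partition of unity and a rotation give $G\in C^2\setminus\mathcal A$ supported in $(0,\pi)$. The even function $F(\theta)=G(\theta)+G(-\theta)$ is also outside $\mathcal A$, since $G$ is a smooth multiple of it. Write $F(\theta)=f(\cos\theta)$ with $f\in C_c^2(-1,1)$. By (13), $D_f(\operatorname{Re}z)\notin S_{1/2}$.

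## 7. Proof of Theorem B

We use the Crouzeix–Palencia inequality [CP]: if $g$ is holomorphic near the closure of the numerical range of $X$, then $\|g(X)\|$ is at most $1+\sqrt2$ times the supremum of $|g|$ on that range.

The functions $f,f'$ extend continuously to $\overline\Omega$, which contains the numerical ranges of $A$, $B$ and $T_\phi$. Uniform polynomial approximation on $\overline\Omega$ therefore defines $f$ of these operators, and the first equality in (5) holds.

We may assume $0\in\Omega$, $f(0)=f'(0)=0$ and $|f''|\le1$. For $k\ge2$, put $\eta_k=2^{-k}$, $\Omega_k=(1+\eta_k)\Omega$, and
$$f_k(z)=2f((1-\eta_k)z)-f((1-2\eta_k)z),\qquad g_k=f_{k+1}-f_k.$$
Taylor's formula gives
$$|f_k''|\le3\text{ on }\Omega_k,\qquad|f_k'-f'|\le C\eta_k\text{ on }\overline\Omega,\qquad|g_k|\le C\eta_k^2\text{ on }\Omega_{k+1}.$$
In particular, $f_k\to f$ uniformly on $\overline\Omega$.

Choose $d>0$ with $\{|z|\le4d\}\subset\Omega$. Suppose the numerical ranges of $X,Y$ lie within $d\eta_k$ of $\overline\Omega$. For $g$ bounded and holomorphic in $\Omega_k$, put
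$$L_g(W)=\frac1{2\pi i}\oint g(\lambda)(\lambda-X)^{-1}W(\lambda-Y)^{-1}\,d\lambda.$$
Then $L_g(X-Y)=g(X)-g(Y)$. In both the operator norm and the trace norm,
$$\|L_g(W)\|\le C\eta_k^{-1}\sup_{\Omega_k}|g|\;\|W\|.\tag{14}$$
For the operator norm, rescale so that $\|W\|=d\eta_k$ and apply [CP] to $\begin{pmatrix}X&W\\0&Y\end{pmatrix}$. The upper right entry of $g$ of this matrix is $L_g(W)$. The trace norm bound follows by duality, with $X,Y$ interchanged.

Apply Lemma 2 with $p=1$, $q=2$. Choose $c>0$ so small that the operators
$$A_k=A-\sum_{\omega_j\le c\eta_k}V_j$$
satisfy $\|A_k-A\|\le d\eta_k$. Put $G_k=f_k(A_k)-f_k(B)$.

Applying (14) to each term of $f_k=f_2+\sum_{l=2}^{k-1}g_l$ gives $\|f_k(A_k)-f_k(A)\|\le C\eta_k$. So $G_k\to f(A)-f(B)$ in norm. Furthermore,
$$G_{k+1}-G_k=[f_k(A_{k+1})-f_k(A_k)]+[g_k(A_{k+1})-g_k(B)].$$

By (14) and (iii), the trace norms of the second brackets sum to at most
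$$C\sum_k\eta_k\sum_{\omega_j>c\eta_{k+1}}\omega_j\le C\sum_j\omega_j^2.$$

The first bracket is the sum of $L_{f_k}(V_j)$ over $c\eta_{k+1}<\omega_j\le c\eta_k$, with $X=A_{k+1}$ and $Y=A_k$. For such $j$, put $t=t_j\in\overline\Omega$ and write
$$f_k(\lambda)=f_k(t)+f_k'(t)(\lambda-t)+(\lambda-t)^2\kappa(\lambda),\qquad|\kappa|\le\tfrac32\text{ on }\Omega_k.$$
Using $(\lambda-t)(\lambda-X)^{-1}=I+(X-t)(\lambda-X)^{-1}$, and likewise for $Y$, we get
$$L_{f_k}(V_j)=f_k'(t)V_j+\kappa(X)(X-t)V_j+V_j(Y-t)\kappa(Y)+L_\kappa\big((X-t)V_j(Y-t)\big).$$
Since $\eta_k\asymp\omega_j$, the last three terms have trace norm at most $C\omega_j^2$, by (iii) and (14). The same holds for $(f_k'(t)-f'(A))V_j$, because $|f_k'(t)-f'(t)|\le C\eta_k$ and $|f'\circ\phi-f'(t)|\le|\phi-t|$.

Finally,
$$\|G_2\|_1+\|f'(A)(A_2-B)\|_1\le C\sum_{\omega_j>c/4}\omega_j\le C\sum_j\omega_j^2.$$
Summing and using (i), we obtain $\|f(A)-f(B)-f'(A)V\|_1\le C|\phi|_2^2$. As in (10), $\|Pf'(A)VP\|_1\le C|\phi|_2^2$. Now apply (5). ∎

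## 8. Proof of Theorem C

### The equivalences

Let $B,K$ be Hermitian matrices. Let $E_x$ and $G_t$ be the spectral projections of $B$ and $B+K$. Then
$$E_xR_f(B,K)E_y=\sum_tf^{[2]}(x,t,y)\,E_xKG_tKE_y.\tag{15}$$
This holds for smooth $f$, and for $f\in C^1$ when $x\ne y$.

To see it, use $G_tKE_y=(t-y)G_tE_y$. The right side becomes $E_x(f-\ell)(B+K)E_y$, where $\ell$ is the affine interpolant of $f$ at $x,y$ (the tangent if $x=y$). This equals $E_x[f(B+K)-f(B)-f^{[1]}(x,y)K]E_y$, which is the left side.

**(c) ⇒ (b).** Condition (c) makes $f^{[2]}$ locally bounded, so $f\in C^{1,1}_{\rm loc}$. If $f$ is smooth and both spectra lie in $L$, then (15) and the positivity of $KG_tK$ give
$$\|R_f(B,K)\|_1\le\mathfrak m_L(f)\sum_t\|KG_tK\|_1=\mathfrak m_L(f)\|K\|_2^2.$$
Mollification extends this to our $f$, after enlarging $L$.

For operators, take increasing finite-rank compressions $B_n,K_n$. Then $R_f(B_n,K_n)\to R_f(B,K)$ strongly. This is clear for polynomials, and it follows for $f\in C^1$ from the standard bound $\|R_f(B,K)\|_2\le2\sup_L|f'|\,\|K\|_2$. Lower semicontinuity proves (b).

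**(b) ⇒ (a).** This follows from (5).

**(a) ⇒ (c).** By Theorem A, $f\in C^1$. Fix $L$. There are $C,\delta>0$ such that
$$\|D_f(A,P)\|_1\le C\|QAP\|_2^2\tag{16}$$
for all Hermitian matrices with spectrum within distance 1 of $L$ and $\|QAP\|_2\le\delta$.

Otherwise there would be examples with $0<b_n:=\|Q_nA_nP_n\|_2^2\le2^{-n}$ and $\|D_f(A_n,P_n)\|_1>2^nb_n$. The direct sum over $n$ of $\lceil2^{-n}/b_n\rceil$ copies of the $n$-th example would contradict (a).

Take $B=\operatorname{diag}((x_i),(y_j),t)$. Let $e$ be the last basis vector, and let $P=I-ee^*$. For unit vectors $\xi,\xi'$, put $u=(\xi,\xi',0)$ and $A=B+\varepsilon(ue^*+eu^*)$. By (5) and (15), the $(x_i,y_j)$ entry of $D_f(A,P)$ is
$$\varepsilon^2\xi_i\overline{\xi'_j}\,\langle f^{[2]}(x_i,A,y_j)e,e\rangle.$$
Letting $\varepsilon\to0$ in (16) gives $\|[f^{[2]}(x_i,t,y_j)\xi_i\overline{\xi'_j}]\|_1\le2C$. The norm of a linear map on $S_1$ is determined by rank-one operators, so $\mathfrak m_L(f)\le2C$.

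### Sufficiency of (4)

We use four standard facts about Schur multiplier norms.

1. The norm is submultiplicative, and $u(x)v(y)$ has norm at most $\sup|u|\sup|v|$.
2. A block diagonal multiplier has norm equal to the supremum of the norms of its blocks.
3. Triangular truncation of $N\times N$ block matrices has norm $\asymp\log(N+1)$ [KP].
4. For $h\in C_c^2$, the norm of $h^{[1]}$ is at most $C\|\widehat{h'}\|_{L^1}\le C(\|h'\|_{L^2}\|h''\|_{L^2})^{1/2}$. This follows by Fourier inversion in $h^{[1]}(x,y)=\int_0^1h'(\theta x+(1-\theta)y)\,d\theta$.

Let $R$ be the length of $L$. All constants below are uniform in $t\in L$. Translate so that $t=0$, and subtract the quadratic Taylor polynomial of $f$ at 0. This changes $f^{[2]}$ by a bounded constant.

Put $\kappa(x)=f(x)/x^2$ and $g(x)=x\kappa(x)$, so that $f^{[2]}(x,0,y)=g^{[1]}(x,y)$. For $0<|x|\le R$, define the integer $n(x)\ge2$ by
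$$2^{-n(x)-1}<|x|/(4R)\le2^{-n(x)}.$$
By (4),
$$|\kappa(x)|\le C/\log n(x).$$
Also $|g^{(l)}(x)|\le C|x|^{1-l}$ for $l=0,1,2$ and $0<|x|\le2R$.

The region $|n(x)-n(y)|\le1$ consists of three block diagonals. On each block, multiply $g$ by a smooth cutoff adapted to the corresponding dyadic annulus. Fact 4 gives a uniform bound for each block, and fact 2 bounds the whole region.

By symmetry, it remains to treat $n(y)-n(x)\ge2$. There
$$g^{[1]}(x,y)=\kappa(x)+(\kappa(x)-\kappa(y))\sum_{l\ge1}(y/x)^l.$$
On the block diagonal $n(y)-n(x)=d$, the second term has norm at most $C2^{-d}$, by facts 1 and 2. These bounds are summable.

Up to two further block diagonals, we are left with $\kappa(x)\mathbf 1[n(y)\ge n(x)]$. For $k\ge0$, put
$$\Gamma_k=\{n:2^{2^k}\le n<2^{2^{k+1}}\}.$$
If $n(x)\in\Gamma_k$, then $|\kappa(x)|\le C2^{-k}$.

The part where $n(x)\in\Gamma_k$ and $n(y)>\max\Gamma_k$ is a function of $x$ times a function of $y$. Its norm is at most $C2^{-k}$, and these bounds are summable. The remaining part is block diagonal with respect to the sets $\Gamma_k$. By facts 2 and 3, its norm is at most
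$$C\sup_k2^{-k}\log(1+\#\Gamma_k)\le C.$$
Thus $\mathfrak m_L(f)<\infty$.

### Necessity of (4)

Define $f$ by $f''(x)=\mu(x_+)$ and $f(0)=f'(0)=0$. Then $f''$ has modulus of continuity at most $\mu$. For $x>0$,
$$\kappa(x)=\frac{f(x)}{x^2}=\int_0^1(1-\theta)\mu(\theta x)\,d\theta\ge\frac{\mu(x)}{16}.$$
Moreover,
$$f^{[2]}(2^{-i},0,-2^{-j})=\frac{\kappa(2^{-i})}{1+2^{i-j}}.$$

The matrix $[(1+2^{i-j})^{-1}]_{i,j=1}^N$ differs from $[\mathbf 1[j\ge i]]$ by a matrix whose $d$-th diagonal is bounded by $2^{-|d|}$. By facts 2 and 3, its multiplier norm is at least $c\log N-C$. Dividing rows by $\kappa(2^{-i})$, we obtain
$$c\log N-C\le\frac{16\,\mathfrak m_{[-1,1]}(f)}{\mu(2^{-N})}.$$
If (c) holds, then $\mu(2^{-N})=O(1/\log N)$, which is (4). ∎

The same computation with $\kappa=1$ on $(0,\infty)$ shows that $x_+^2$ fails (c), and hence fails (a).
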